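# A short proof that Lichtenbaum's special value conjecture is compatible with the functional equation

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

Let $X$ be a connected regular scheme of dimension $d$, projective and flat over $\operatorname{Spec}\mathbb Z$, and put $n=d-1$. For each integer $r$, Lichtenbaum [Li1] defines a number $\chi(X,r)$ and conjectures that it gives the special value of $\zeta(X,s)$ at $r$, up to sign and powers of $2$. His main theorem says that this conjecture is compatible with the functional equation. The purpose of this paper is to give a simpler proof of that theorem, in every dimension.

We write $f^*(r)$ for the leading Laurent coefficient of $f$ at $r$, and $a\sim b$ if $a/b\in\pm2^{\mathbb Z}$. The conjectured functional equation is
$$A^{s/2}\,\Gamma(X,s)\,\zeta(X,s)=\pm A^{(d-s)/2}\,\Gamma(X,d-s)\,\zeta(X,d-s).\tag{0.1}$$
Here $\Gamma(X,s)$ is Serre's $\Gamma$-factor [Se]. The Artin conductor is $A=\prod p^{a_p}$, where $a_p$ is the $\ell$-adic Euler number of $X_{\overline{\mathbb Q}}$, minus that of $X_{\overline{\mathbb F}_p}$, plus the alternating sum of the Swan conductors at $p$. We will prove (Theorem 6.4) that
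$$\frac{\chi(X,r)}{\chi(X,d-r)}\sim (A')^{d/2-r}\,\frac{\Gamma^*(X,d-r)}{\Gamma^*(X,r)},\tag{0.2}$$
where $A'$ is Bloch's conductor, defined by a localized Chern class. When $A=A'$, the right side is what (0.1) predicts for $\zeta^*(X,r)/\zeta^*(X,d-r)$.

Besides [Li1], the closest earlier work is that of Flach and Morin [FM2]. They prove the corresponding theorem for their own conjecture [FM1], and they also determine the power of $2$, which we do not. Both proofs rest on a theorem of T. Saito ([Sa2], Corollary 4.9), which builds on [Sa1] and [KS]. It says that $A'$ measures the failure of duality for each derived exterior power of $\Omega_{X/\mathbb Z}$. For $d\le2$, another treatment of that theorem, based on [Bl2], is given in [Li2].

Our proof differs from these in three ways.

First, we prove Saito's theorem directly, for all exterior powers at once. We carry the cone of the duality map along the deformation that defines the localized Chern class, and apply Riemann–Roch over $\mathbb F_p$ at the other end. Nothing about the structure of the non-smooth locus is needed.

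Second, we choose a metric on $X(\mathbb C)$. Then $\chi(X,r)$ splits into separate volumes, and one duality lemma handles the motivic, singular and coherent ones alike. The determinant of the period map is never computed.

Third, a single identity of meromorphic functions replaces the computation of $\Gamma$-values by types of places and parities.

The tools are classical. The deformation is MacPherson's graph construction, used as in Baum–Fulton–MacPherson [BFM] and [Fu, §18.1]. Lemma 4.1 is a variant of an identity of Borel and Serre [BS]. The idea of relating metrized Hodge cohomology to Bloch's conductor appears in the work of Chinburg, Pappas and Taylor [CPT], who treat the alternating sum of the exterior powers.

Our hypotheses are those of [Li1], and are listed as (H1)–(H3) below. The first two are needed to define $\chi(X,r)$, and the third follows from the first when $d\le2$. Beyond them, (0.2) uses only Hodge theory, Poincaré and coherent duality, and Riemann–Roch over a finite field. Bloch's conductor formula $A=A'$ is quoted at the last step, as it is in [Li1]. This cannot be avoided: by (0.2), compatibility at any $r\ne d/2$ implies $A\sim A'$.

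The sections are:

1. Volumes and Euler characteristics.
2. The cohomology groups and their dualities.
3. The conjecture and its motivic factor.
4. The Euler characteristic of the duality map.
5. A $\Gamma$-function identity.
6. Proof of compatibility.
7. Rings of integers.

An appendix proves what we need about derived exterior powers.

## §1. Volumes and Euler characteristics.

Let $M$ be a finitely generated abelian group with a Haar measure on $M_{\mathbb R}$. The zero space always has mass $1$. Put
$$\operatorname{vol}M=\operatorname{covol}(M/M_{tor})\,/\,|M_{tor}|.$$
For a graded group put $\operatorname{vol}M^\bullet=\prod_i(\operatorname{vol}M^i)^{(-1)^i}$. The volume of an object of the derived category is that of its cohomology. If $C$ has finite total cohomology, put $\#C=\prod_i|H^i(C)|^{(-1)^i}$.

Call graded groups $M^\bullet$ and $L^\bullet$ *$m$-dual* if, for all $i$, the torsion-free quotients of $M^i$ and $L^{m-i}$ are dual lattices and $|M^i_{tor}|=|L^{m+1-i}_{tor}|$. By universal coefficients, this holds for the cohomology of a perfect complex $C$ and that of $R\mathrm{Hom}(C,\mathbb Z)[-m]$.

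**Lemma 1.1.** *a) If a map $f:C\to C'$ of perfect complexes of abelian groups induces measure-preserving isomorphisms on real cohomology, then $\operatorname{vol}C/\operatorname{vol}C'=\#\operatorname{Cone}(f)$.*

*b) If $M^\bullet$ and $L^\bullet$ are $m$-dual and carry dual measures, then $\operatorname{vol}L^\bullet=(\operatorname{vol}M^\bullet)^{(-1)^{m+1}}$. If they are $m$-dual only after inverting $2$, this holds with $\sim$.*

*Proof.* For a), we have $\operatorname{vol}H^i(C)/\operatorname{vol}H^i(C')=|\operatorname{Coker}H^i(f)|/|\operatorname{Ker}H^i(f)|$. Now use the long exact sequence of the cone. For b), dual lattices have inverse covolumes, and the torsion orders match by definition. ∎

Let $V^\bullet$ be a finite exact sequence of real vector spaces with $V^i=M^i_{\mathbb R}$, and let $I^i$ be the image of $V^{i-1}$ in $V^i$. Measures on the $I^i$ give measures on the $V^i$ through $0\to I^i\to V^i\to I^{i+1}\to0$. We call the resulting measures *compatible*.

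The *Euler characteristic* $\chi$ of the sequence is $\operatorname{vol}M^\bullet$ for compatible measures. It is independent of their choice, since each $I^i$ enters twice with opposite exponents. It equals the absolute determinant of the sequence with respect to the lattices, multiplied by $\prod|M^i_{tor}|^{(-1)^{i+1}}$. Up to sign, this is Definition 1.3 of [Li1] for the complexified sequence.

For a linear map $a$ of Euclidean spaces, let $\delta(a)$ be the product of its nonzero singular values.

**Lemma 1.2.** *Let $P$ and $F$ be subspaces of a Euclidean space. The orthogonal projections $a:P\to F^\perp$ and $a':P^\perp\to F$ satisfy $\delta(a)=\delta(a')$.*

*Proof.* Let $b:P\to F$ be the orthogonal projection. Then $a^*a=1-b^*b$ and $a'a'^*=1-bb^*$. The nonzero eigenvalues of $b^*b$ and $bb^*$ agree, with multiplicities. So $a^*a$ and $a'a'^*$ have the same eigenvalues other than $1$. ∎

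## §2. The cohomology groups and their dualities.

### §2.1. Motivic cohomology.

We assume the following for $r$ and for $d-r$ ([Li1], Conjecture 2.1.1).

**(H1)** *The group $H^i_{et}(X,\mathbb Z(r))$ is finitely generated for $i\le2r$, and finite for $i=2r+1$.*

Lichtenbaum's Weil-étale group $W^i(r)=H^i_W(X,\mathbb Z(r))$ is $H^i_{et}(X,\mathbb Z(r))$ for $i\le2r$. For $i>2r$ it is defined by duality, and sits in an exact sequence
$$0\to\operatorname{Ext}(H_{et}^{2d+2-i}(X,\mathbb Z(d-r)),\mathbb Z)\to W^i(r)\to\operatorname{Hom}(H_{et}^{2d+1-i}(X,\mathbb Z(d-r)),\mathbb Z)\to0.$$
Thus $W^\bullet(r)$ and $W^\bullet(d-r)$ satisfy all the conditions of $(2d+1)$-duality by definition, except the one on the torsion of $W^{2r+1}(r)$. After inverting $2$, that condition is the following consequence of Conjecture 2.1.3 of [Li1].

**(H3)** $\ |H^{2r+1}_{et}(X,\mathbb Z(r))|\sim|H_{et}^{2(d-r)+1}(X,\mathbb Z(d-r))|$.

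### §2.2. Singular and de Rham cohomology.

Let $\sigma$ be the linear involution of $H^j(X(\mathbb C),\mathbb C)$ induced by conjugation of points. The space $V^j=H^j_{DR}(X_{\mathbb R})$ is the real form $\{x:\sigma\bar x=x\}$. It inherits the Hodge decomposition and the Hodge filtration $F^\bullet$, with $\mathrm{gr}^kV^j=H^{j-k}(X_{\mathbb R},\Omega^k)$.

Let $P^j(r)\subset V^j$ and $H_B^j(r)\subset H^j(X(\mathbb C),\mathbb Z)$ be the subgroups on which $\sigma=(-1)^r$. Multiplication by $(2\pi i)^r$ identifies $H_B^j(r)_{\mathbb R}$ with $P^j(r)$.

Let $\lambda^k\Omega$ be the $k$-th derived exterior power of $\Omega_{X/\mathbb Z}$, taken to be zero for $k<0$. Put
$$t^j(r)=\bigoplus_{k<r}H^{j-k}(X,\lambda^k\Omega).$$
The Hodge decomposition identifies $t^j(r)_{\mathbb R}$ with $V^j/F^r$. The *period map* is the projection
$$\alpha_{j,r}:P^j(r)\to V^j/F^r.$$

The pairing $(2\pi i)^{-n}\int x\cup y$ is a perfect pairing $V^j\times V^{2n-j}\to\mathbb R$. Up to sign, it induces Serre duality on the graded pieces ([De], §1). The annihilator of $F^r$ is $F^{d-r}$. Since $\sigma$ multiplies the pairing by $(-1)^n$, the annihilator of $P^j(r)$ is $P^{2n-j}(d-r)$. Hence $\operatorname{Ker}\alpha_{j,r}$ is dual to $\operatorname{Coker}\alpha_{2n-j,d-r}$.

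The kernel of $\alpha_{j,r}$ lies in $F^r\cap\overline{F^r}$, so it vanishes for $j<2r$. Dually, the cokernel vanishes for $j>2r-2$.

### §2.3. Metrics.

Choose a conjugation-invariant Riemannian metric on $X(\mathbb C)$. Give $V^j$ the norm that is $(2\pi)^{-n/2}$ times the $L^2$-norm of the harmonic representative. The Hodge star is an isometry on harmonic forms, and $\int x\wedge *\bar x=\|x\|_{L^2}^2$. So the matrix of our pairing in orthonormal bases is unitary. It is also real. Therefore *the pairing identifies $V^{2n-j}$ isometrically with the dual of $V^j$.*

We give every subquotient of $V^j$ the induced Euclidean structure and measure. Serre duality, and the duality between kernels and cokernels, are then isometric.

## §3. The conjecture and its motivic factor.

We recall Lichtenbaum's sequences, each beginning in degree $0$. For $0\le j\le2d-1$ put
$$A(j,r):\quad W^{j+1}(r)_{\mathbb R}\to\operatorname{Coker}\alpha_{j,r}\qquad(j\le2r-3),$$
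$$A'(j,r):\quad \operatorname{Ker}\alpha_{j,r}\to W^{j+2}(r)_{\mathbb R}\qquad(j\ge2r+1).$$
The first map is Beilinson's regulator, and the second is the transpose of the regulator for $d-r$. For $0\le r\le d$ there is also
$$C(r):\quad W^{2r-1}(r)_{\mathbb R}\to\operatorname{Coker}\alpha_{2r-2,r}\to W^{2r+1}(r)_{\mathbb R}\to W^{2r}(r)_{\mathbb R}\to\operatorname{Ker}\alpha_{2r,r}\to W^{2r+2}(r)_{\mathbb R},$$
and $C(r)=0$ for other $r$. The first and fourth maps are the regulator and the cycle class. The fifth and second are the transposes of these maps for $d-r$. The middle map is given by the inverse of the height pairing on cycles homologous to zero, which is symmetric.

Thus, by construction, *the nonzero sequences for $d-r$ are the transposes of those for $r$*, up to signs. We assume the following ([Li1], Conjectures 2.3.4–2.3.7).

**(H2)** *The height pairing is nondegenerate, and these sequences, with zeros added at both ends, are exact.*

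Let $D_{j,r}$ be the automorphism of $V^j/F^r$ that multiplies the summand $H^i(X_{\mathbb R},\Omega^k)$ by $\Gamma^*(r-i)$. The *enhanced period map* is $\gamma_{j,r}=D_{j,r}^{-1}\alpha_{j,r}$. It has the same kernel as $\alpha_{j,r}$, and $D_{j,r}$ identifies the two cokernels. This gives exact sequences
$$B(j,r):\quad\operatorname{Ker}\alpha_{j,r}\to H_B^j(r)_{\mathbb R}\xrightarrow{\gamma_{j,r}}t^j(r)_{\mathbb R}\to\operatorname{Coker}\alpha_{j,r}.$$

Choose lattices in the kernels and cokernels, and put
$$\chi_{A,C}(r)=\chi(C(r))\prod_j\chi(A(j,r))^{(-1)^j}\prod_j\chi(A'(j,r))^{(-1)^j},$$
$$\chi_B(r)=\prod_j\chi(B(j,r))^{(-1)^j},\qquad\chi(X,r)=\chi_{A,C}(r)/\chi_B(r).$$
Each nonzero kernel or cokernel enters $\chi_{A,C}(r)$ and $\chi_B(r)$ with the same exponent, so the choice of lattices does not affect $\chi(X,r)$. *We take lattices spanned by orthonormal bases.*

**Conjecture 3.1** (Lichtenbaum). $\ \zeta^*(X,r)\sim\chi(X,r)$.

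The sequences of [Li1] are the complexifications of ours, so working over $\mathbb R$ loses only a sign. Two conventions vary within [Li1]. We take differentials over $\mathbb Z$, as in its §7 and appendix, and we divide by the $\Gamma$-values, as in its introduction. Section 7 shows that both choices are forced.

**Proposition 3.2.** *Under (H1)–(H3), $\chi_{A,C}(r)\sim\chi_{A,C}(d-r)$.*

*Proof.* Each $W^i(r)$ occurs at most once in the sequences. Replace those that do not occur by $0$, and do the same for $d-r$.

This preserves the $(2d+1)$-duality of §2.1. For the lattices, the reason is that the sequences are transposes of each other. For the torsion, the degrees that occur form the interval $[2,2d+1]$, $[1,2d+1]$ or $[1,2d]$, according as $r<0$, $0\le r\le d$ or $r>d$. Here we ignore the torsion-free groups $W^{-1}(0)=0$, $W^0(0)=\mathbb Z$ and $W^{2d+2}(d)=0$. These intervals correspond under $(i,r)\mapsto(2d+2-i,d-r)$.

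No kernel is adjacent to a cokernel in these sequences. So their Euclidean measures extend to compatible measures on the sequences for $r$, and then $\chi_{A,C}(r)=(\operatorname{vol}W^\bullet(r))^{-1}$. The dual measures are compatible measures of the same kind for $d-r$. Now apply Lemma 1.1 b) with $m=2d+1$. ∎

## §4. The Euler characteristic of the duality map.

Let $\varphi:N\to E$ be a map of vector bundles on a scheme, with $\operatorname{rk}E-\operatorname{rk}N=n$. Put $Q=\operatorname{Coker}\varphi$ and $\omega=\mathcal Hom(\det N,\det E)$. The derived exterior power $\lambda^k(\varphi)$ is a bounded complex of vector bundles in degrees $\le0$, with $H^0=\Lambda^kQ$ (Proposition A.1).

The formula $x\otimes y\mapsto(\nu\mapsto x\wedge y\wedge\varphi(\nu))$ defines a pairing $\Lambda^kQ\otimes\Lambda^{n-k}Q\to\omega$. It therefore gives, for every $k\in\mathbb Z$, a map of complexes
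$$\lambda^k(\varphi)\to\mathcal Hom(\lambda^{n-k}(\varphi),\omega).\tag{4.1}$$
Let $\mathcal C_k(\varphi)$ be its cone. This is a bounded complex of vector bundles, and its formation commutes with pull-back. It is exact if $\varphi$ is the inclusion of a subbundle, because then $\lambda^k(\varphi)$ resolves $\Lambda^kQ$ and the pairing is perfect.

**Lemma 4.1.** *On a projective scheme over a field,*
$$\operatorname{ch}\mathcal C_k(\varphi)=(-1)^{n+k}c_d(E-N)+(\text{terms of degree}>d).$$

*Proof.* Put $x=[E]-[N]$. By Proposition A.1, the class of the cone is
$$y=(\lambda^{n-k}x)^\vee\det x-\lambda^kx.$$
Each component of $\operatorname{ch}y$ is a universal weighted homogeneous polynomial in the $c_i(x)$, depending only on $n$ and $k$.

If $x$ is a vector bundle of rank $n$, then $y=0$, and $c_1(x),\dots,c_n(x)$ satisfy no universal relation. So these polynomials lie in the ideal $(c_d,c_{d+1},\dots)$. Hence $\operatorname{ch}y$ is a constant multiple of $c_d(x)$ plus higher terms.

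To find the constant, take $x=U-1$, with $U$ a vector bundle of rank $d$. Then
$$\lambda^kx=\sum_{i\le k}(-1)^{k-i}\Lambda^iU,\qquad(\lambda^{n-k}x)^\vee\det x=\sum_{i>k}(-1)^{i-k-1}\Lambda^iU.$$
So $y=(-1)^{k+1}\sum_i(-1)^i\Lambda^iU$. If the $u_l$ are the Chern roots of $U$, then $\operatorname{ch}y=(-1)^{k+1}\prod_l(1-e^{u_l})$. This begins with $(-1)^{n+k}c_d(U)$. ∎

Now embed $X$ in a projective space $\mathbb P$ over $\mathbb Z$, with ideal $I$. Let $\varphi$ be the map $N=I/I^2\to E=\Omega_{\mathbb P/\mathbb Z}|_X$. By definition $\lambda^k\Omega=\lambda^k(\varphi)$. Since $X_{\mathbb Q}$ is smooth, $\varphi$ is the inclusion of a subbundle there.

We recall the definition of $A'$ by the graph construction ([Bl1], §1; [KS], §2.3; [Fu], §18.1). Let $\mathrm{Gr}\to X$ be the Grassmannian of subbundles of $N\oplus E$ of rank $\operatorname{rk}N$, with tautological subbundle $\xi$. The graphs of the maps $t\varphi$ embed $X\times\mathbb A^1$ as a closed subscheme of $\mathrm{Gr}\times\mathbb A^1$. Let $Y$ be its closure in $\mathrm{Gr}\times\mathbb P^1$. It is integral and projective over $\mathbb Z$. Denote its fibres over $0$ and $\infty$ by $Y_0=X$ and $Y_\infty$.

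Over $X_{\mathbb Q}$, the graph $\{(t^{-1}\nu,\varphi\nu)\}$ extends to $t=\infty$ with value $0\oplus\varphi(N)$. So $Y_{\mathbb Q}=X_{\mathbb Q}\times\mathbb P^1$. Let $X'\subset Y_\infty$ be the reduced closure of $X_{\mathbb Q}\times\{\infty\}$, and define $J$ by
$$0\to J\to\mathcal O_{Y_\infty}\to\mathcal O_{X'}\to0.$$
Then $J_{\mathbb Q}=0$, so $J$ is the sum of finitely many $p$-primary parts $J_p$. Their $d$-dimensional cycles $[J_p]$ add up to $[Y_\infty]-[X']$.

The localized top Chern class of $\Omega_{X/\mathbb Z}$ at $p$ is, by definition, the image in $X_{\mathbb F_p}$ of $c_d(E-\xi)\cap[J_p]$. Let $d_p$ be its degree over $\mathbb F_p$. *Bloch's conductor* is
$$A'=\prod_pp^{(-1)^nd_p}.$$
The sign is normalized so that $A'$ is the absolute discriminant when $d=1$.

**Theorem 4.2** (Saito). *For every $k\in\mathbb Z$, $\ \#R\Gamma(X,\mathcal C_k(\varphi))=(A')^{(-1)^k}$.*

*Proof.* Over $\mathbb A^1$ the projection $\xi\to E$ is $t\varphi$. It therefore vanishes along $Y_0$ and defines a map $\psi:\xi(Y_0)\to E$ on $Y$. Over $\mathbb A^1$ this map is isomorphic to $\varphi$, and on $Y_\infty$ it is the projection $\xi\to E$.

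On $X'$ the other projection $\xi\to N$ vanishes, because it vanishes generically and $X'$ is integral. Hence $\psi$ is the inclusion of a subbundle on $X'$. The same holds on $Y_{\mathbb Q}$. So $\mathcal C_k(\psi)$ is exact, and therefore locally split, on $X'$ and on $Y_{\mathbb Q}$.

For a coherent sheaf $\mathcal G$ on $Y$ we may thus define
$$f(\mathcal G)=\#R\Gamma(Y,\mathcal C_k(\psi)\otimes\mathcal G),$$
since the cohomology is finitely generated and vanishes over $\mathbb Q$. The function $f$ is multiplicative in short exact sequences, and $f(\mathcal O_{X'})=1$. Both $\mathcal O_{Y_0}$ and $\mathcal O_{Y_\infty}$ are cokernels of injections $\mathcal O_{\mathbb P^1}(-1)|_Y\to\mathcal O_Y$. Therefore
$$\#R\Gamma(X,\mathcal C_k(\varphi))=f(\mathcal O_{Y_0})=f(\mathcal O_{Y_\infty})=\prod_pf(J_p).$$

We now use the Riemann–Roch theorem ([BFM]; [Fu], Theorem 18.3 and Example 18.3.11). On a projective scheme over a field, let $y$ be a virtual vector bundle, and let $\mathcal G$ be a coherent sheaf with support of dimension $\le d$. The theorem says that the Euler characteristic of $y\otimes\mathcal G$ is $\deg(\operatorname{ch}y\cap\tau(\mathcal G))$, where $\tau(\mathcal G)$ is the $d$-cycle $[\mathcal G]$ plus terms of lower dimension.

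For such a sheaf $\mathcal G$ on $(Y_\infty)_{\mathbb F_p}$, Lemma 4.1 then gives
$$\log_pf(\mathcal G)=(-1)^{n+k}\deg\big(c_d(E-\xi)\cap[\mathcal G]\big).$$
Summing over the sheaves $\mathcal G=p^iJ_p/p^{i+1}J_p$, we get $\log_pf(J_p)=(-1)^{n+k}d_p$. ∎

Using the measures of §2.3, put
$$v_k=(\operatorname{vol}R\Gamma(X,\lambda^k\Omega))^{(-1)^k}.$$

**Corollary 4.3.** *For every $k\in\mathbb Z$, $\ v_kv_{n-k}=A'$.*

*Proof.* The relative dualizing complex of $X$ is $\omega[n]$. By Grothendieck duality ([Ha], Chapter III), applying $R\Gamma$ to (4.1) gives a map
$$R\Gamma(X,\lambda^k\Omega)\to R\mathrm{Hom}(R\Gamma(X,\lambda^{n-k}\Omega),\mathbb Z)[-n].$$
Over $\mathbb R$ this is Serre duality up to sign, so it preserves measures. The source has volume $v_k^{(-1)^k}$. By Lemma 1.1 b), the target has volume $v_{n-k}^{(-1)^{k+1}}$. Now apply Lemma 1.1 a) and Theorem 4.2. ∎

## §5. A $\Gamma$-function identity.

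Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=\Gamma_{\mathbb R}(s)\Gamma_{\mathbb R}(s+1)=2(2\pi)^{-s}\Gamma(s)$. The constant $2$, omitted in [Se], cancels in (0.1).

Decompose $H^j(X(\mathbb C),\mathbb C)$ into $\sigma$-stable pieces of two kinds, and attach a factor to each:

- A line of Hodge type $(p,p)$ on which $\sigma=(-1)^{p+a}$, with $a\in\{0,1\}$, has the factor $\Gamma_{\mathbb R}(s-p+a)$.
- A plane of type $\{(p,q),(q,p)\}$, with $p<q$, has the factor $\Gamma_{\mathbb C}(s-p)$.

Serre's $\Gamma(X,s)$ is the product of all these factors, with exponents $(-1)^j$.

Let $h^{p,q}$ be the Hodge numbers of $X(\mathbb C)$. Put
$$h_p=\sum_q(-1)^{p+q}h^{p,q},\qquad e_\pm=\sum_j(-1)^j\dim H^j(X(\mathbb C),\mathbb C)^{\sigma=\pm1},\qquad e=e_++e_-.$$

**Proposition 5.1.**
$$\frac{\Gamma(X,s)}{\Gamma(X,d-s)}=\pm\cos(\pi s/2)^{e_+}\sin(\pi s/2)^{e_-}\prod_p\Gamma_{\mathbb C}(s-p)^{h_p}.$$

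*Proof.* The reflection formula gives
$$\frac{\Gamma_{\mathbb R}(z+a)}{\Gamma_{\mathbb R}(1-z+a)}=\Gamma_{\mathbb C}(z)\cos\frac{\pi(z-a)}2\qquad(a=0,1).$$
Multiplying the two cases gives $\Gamma_{\mathbb C}(1-z)^{-1}=\Gamma_{\mathbb C}(z)\cos(\pi z/2)\sin(\pi z/2)$.

Compute $\Gamma(X,d-s)$ from the Poincaré dual decomposition. The dual of a line has type $(n-p,n-p)$ and the same $a$. So a line contributes
$$\frac{\Gamma_{\mathbb R}(s-p+a)}{\Gamma_{\mathbb R}(1-s+p+a)}=\Gamma_{\mathbb C}(s-p)\cos\frac{\pi(s-p-a)}2.$$
The last factor is $\pm\cos(\pi s/2)$ if $\sigma=1$, and $\pm\sin(\pi s/2)$ if $\sigma=-1$. On a plane, $\sigma$ has each eigenvalue once, and the contribution is
$$\frac{\Gamma_{\mathbb C}(s-p)}{\Gamma_{\mathbb C}(1-s+q)}=\pm\Gamma_{\mathbb C}(s-p)\Gamma_{\mathbb C}(s-q)\cos(\pi s/2)\sin(\pi s/2).$$
Take the alternating product. ∎

With $\varepsilon=(-1)^r$, put
$$m(r)=(r-n/2)e-e_{-\varepsilon},\qquad G(r)=\prod_j|\det D_{j,r}|^{(-1)^j}=\prod_{k<r}\prod_i|\Gamma^*(r-i)|^{(-1)^{i+k}h^{k,i}}.$$

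**Corollary 5.2.** $\ \Gamma^*(X,r)/\Gamma^*(X,d-r)\sim(2\pi)^{-m(r)}\,G(r)/G(d-r)$.

*Proof.* Take leading coefficients at $s=r$ in Proposition 5.1. The trigonometric factors give $\pm(\pi/2)^{e_{-\varepsilon}}$. Since $h_p=h_{n-p}$, we have $\sum_p(r-p)h_p=(r-n/2)e$. So the left side is
$$\sim(2\pi)^{-m(r)}\prod_p\Gamma^*(r-p)^{h_p}.$$
In $G(d-r)$, replace $(k,i)$ by $(n-k,n-i)$, and use $\Gamma^*(1-l)=\pm\Gamma^*(l)^{-1}$ for $l\in\mathbb Z$. This turns $G(d-r)^{-1}$ into the product defining $G(r)$, taken over $k\ge r$ instead of $k<r$. By Hodge symmetry, $G(r)/G(d-r)=\prod_p|\Gamma^*(r-p)|^{h_p}$. ∎

## §6. Proof of compatibility.

Using the measures of §2.3, put
$$\Delta(r)=\prod_j\delta(\alpha_{j,r})^{(-1)^j},\qquad S(r)=\operatorname{vol}H_B^\bullet(r),\qquad T(r)=\operatorname{vol}t^\bullet(r)=\prod_{k<r}v_k.$$
The lattices in the kernel and cokernel of $\alpha_{j,r}$ have volume $1$, so
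$$\chi(B(j,r))=\frac{|\det D_{j,r}|\,\operatorname{vol}t^j(r)}{\delta(\alpha_{j,r})\,\operatorname{vol}H_B^j(r)}.$$
Consequently
$$\chi(X,r)=\frac{\chi_{A,C}(r)\,\Delta(r)\,S(r)}{G(r)\,T(r)}.\tag{6.1}$$
It remains to compare $\Delta$, $S$ and $T$ at $r$ and $d-r$.

**Lemma 6.1.** $\ \Delta(r)=\Delta(d-r)$.

*Proof.* Put $P=P^j(r)$ and $F=F^rV^j$. Identify $V^{2n-j}$ with $V^j$ by the pairing and the inner product, so that annihilators become orthogonal complements. Then $\alpha_{j,r}$ and $\alpha_{2n-j,d-r}$ become the projections $P\to F^\perp$ and $P^\perp\to F$. Apply Lemma 1.2. ∎

**Lemma 6.2.** $\ S(r)/S(d-r)\sim(2\pi)^{m(r)}$.

*Proof.* Let $w$ and $w_\pm$ be the volumes, for the unscaled $L^2$-norm, of $H^\bullet(X(\mathbb C),\mathbb Z)$ and of its subgroups where $\sigma=\pm1$. Then
$$S(r)=(2\pi)^{(r-n/2)e_\varepsilon}\,w_\varepsilon.$$
By Poincaré duality, $H^\bullet(X(\mathbb C),\mathbb Z)$ is isometrically $2n$-dual to itself. So $w=1$ by Lemma 1.1 b). After inverting $2$, the cohomology is the orthogonal sum of its two eigenspaces. Hence $w_+w_-\sim1$.

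After inverting $2$, the eigenspace of sign $(-1)^{d-r}=(-1)^n(-\varepsilon)$ is $2n$-dual to that of sign $-\varepsilon$. Lemma 1.1 b) therefore gives
$$S(d-r)\sim(2\pi)^{(1+n/2-r)e_{-\varepsilon}}\,w_{-\varepsilon}^{-1}.$$
Divide the two displayed formulas. ∎

**Lemma 6.3.** $\ T(r)/T(d-r)=(A')^{r-d/2}$.

*Proof.* Call the left side $g(r)$. By Corollary 4.3, $g(r+1)/g(r)=v_rv_{n-r}=A'$ for all $r$. Since $g(d-r)=g(r)^{-1}$, we get $g(r)^2=g(r)/g(d-r)=(A')^{2r-d}$. Finally, $g(r)$ is positive. ∎

**Theorem 6.4.** *Let $d\ge1$ and $r\in\mathbb Z$ be arbitrary, and assume (H1)–(H3). Then*
$$\frac{\chi(X,r)}{\chi(X,d-r)}\sim (A')^{d/2-r}\,\frac{\Gamma^*(X,d-r)}{\Gamma^*(X,r)}.$$

*Proof.* By (6.1), Proposition 3.2 and Lemmas 6.1–6.3, the left side is
$$\sim(A')^{d/2-r}\,(2\pi)^{m(r)}\,G(d-r)/G(r).$$
Apply Corollary 5.2. ∎

**Corollary 6.5** (Lichtenbaum's compatibility theorem). *Assume (H1) and (H2), so that Conjecture 3.1 makes sense at $r$ and $d-r$, and assume the functional equation (0.1). If $d>2$, assume also (H3) and $A=A'$. Then*
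$$\frac{\zeta^*(X,r)}{\zeta^*(X,d-r)}\sim\frac{\chi(X,r)}{\chi(X,d-r)}.$$
*In particular, the conjecture holds at $r$ if and only if it holds at $d-r$.*

*Proof.* If $d\le2$, the two extra hypotheses are known. Hypothesis (H3) follows from (H1) by [FM1, Proposition 3.4]; the duality needed there for surfaces is [FS, Proposition 3.1]. The equality $A=A'$ is the conductor–discriminant formula for $d=1$, and Bloch's theorem [Bl1] for $d=2$.

In all cases, take leading coefficients at $s=r$ in (0.1) and compare with Theorem 6.4. ∎

Kato and Saito ([KS], §6.2) prove $A=A'$ when the reduced fibres have normal crossings, and deduce it in general from strong embedded resolution of singularities. The latter is the hypothesis made in [Li1]. The preprint [BP] of Beraldo and Pippi gives a proof of Bloch's formula without this restriction. With their result, the hypothesis $A=A'$ can be dropped.

## §7. Rings of integers.

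Let $X=\operatorname{Spec}O_K$, where $K$ has discriminant $d_K$, $r_1$ real places and $r_2$ complex places. For $k=0$, the map (4.1) is the inclusion of $O_K$ in the inverse different, so $A'=|d_K|$. Also $e_+=r_1+r_2$, $e_-=r_2$ and $e=[K:\mathbb Q]$.

For $r\ge1$ we have $T(r)=|d_K|^{r-1/2}$ and $G(r)=(r-1)!^{\,e}$. Theorem 6.4 becomes
$$\frac{\chi(X,r)}{\chi(X,1-r)}\sim\frac{(2\pi)^{re-e_{-\varepsilon}}}{|d_K|^{r-1/2}\,(r-1)!^{\,e}}.$$
This agrees with the classical equation
$$\zeta_K(1-s)=|d_K|^{s-1/2}\cos(\pi s/2)^{r_1+r_2}\sin(\pi s/2)^{r_2}\,\Gamma_{\mathbb C}(s)^{e}\,\zeta_K(s).$$

The example forces the two conventions of §3. With differentials over $O_K$, the exponent of $|d_K|$ would not grow with $r$. If the period map were multiplied by the $\Gamma$-values, the factorials would appear in the numerator.

## Appendix: Derived exterior powers of a two-term complex.

Let $\varphi:N\to E$ be a map of vector bundles with cokernel $Q$. Under the Dold–Kan correspondence, the complex $N\to E$ becomes a simplicial bundle with $E\oplus N^{\oplus m}$ in degree $m$. Following [DP] and [Li1, Definition A.2], we define $\lambda^k(\varphi)$ by applying $\Lambda^k$ degreewise and taking the normalized complex, placed in degrees $\le0$. For $k<0$ we put $\lambda^k(\varphi)=0$.

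**Proposition A.1.** *The complex $\lambda^k(\varphi)$ is a bounded complex of vector bundles, and its formation commutes with pull-back. Its class in $K_0$ is $\lambda^k([E]-[N])$, and $H^0(\lambda^k(\varphi))=\Lambda^kQ$. If $\varphi$ is the inclusion of a subbundle, there is no other cohomology.*

*Proof.* The $m$ degeneracy maps into simplicial degree $m$ are the inclusions that omit one copy of $N$. The normalized complex is the quotient by the degenerate part, so its term in degree $-m$ is
$$\bigoplus_{\substack{a+b_1+\dots+b_m=k\\ b_1,\dots,b_m\ge1}}\Lambda^aE\otimes\Lambda^{b_1}N\otimes\dots\otimes\Lambda^{b_m}N.$$
This proves the first assertion. It also gives
$$\sum_k[\lambda^k(\varphi)]\,t^k=\lambda_t(E)\sum_m(1-\lambda_t(N))^m=\lambda_t(E)/\lambda_t(N).$$

The two face maps $E\oplus N\to E$ send $(x,\nu)$ to $x+\varphi\nu$ and to $x$. So the boundaries in $\Lambda^kE$ are $\varphi(N)\wedge\Lambda^{k-1}E$, and $H^0=\Lambda^kQ$.

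Finally, if $\varphi$ is the inclusion of a subbundle, then $N\to E$ is locally homotopy equivalent to $Q$. The Dold–Kan correspondence preserves homotopies, and so does any functor applied degreewise. Hence $\lambda^k(\varphi)$ is locally homotopy equivalent to $\Lambda^kQ$. ∎
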